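\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\dexc}{d_{\mathrm{exc}}}
\newcommand{\dsat}{d_{\mathrm{sat}}}
\newcommand{\BPGD}{\ensuremath{\mathtt{BPGD}}}
\newcommand{\UCP}{\ensuremath{\mathtt{UCP}}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vm}{\boldsymbol m}

\begin{document}
\title{Belief Propagation guided decimation on random $k$-XORSAT\\ at and beyond the threshold}
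\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belief Propagation Guided Decimation is known to solve a random $k$-XORSAT formula with probability $\Omega(1)$ below an explicit average degree $\dmin$, and with probability $o(1)$ above it.
We determine the order of the success probability at all average degrees.
Up to and throughout the critical window, where the probability is $\exp(-\Theta(n^{1/6}))$, we give a single formula that is accurate to a factor $1+o(1)$.
For every fixed $d>\dmin$ we show that the probability equals $\exp(-I(d)n-J(d)n^{1/3}+\log^{O(1)}n)$ with explicit $I,J$, and we find a second threshold at which $I$ fails to be analytic.
The results carry over to the Unit Clause algorithm on random $k$-SAT, where they prove and sharpen the scaling law predicted in [Deroulers and Monasson: Europhys.\ Lett.\ 2004].
\hfill MSc: 60C05, 60F10, 68W20
\end{abstract}
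\maketitle

\section{Introduction and results}

\subsection{Background and motivation}
Random $k$-XORSAT is a standard testing ground for algorithms on random constraint satisfaction problems.
Its satisfiability threshold $\dsat$ is known~\cite{DuboisMandler,PittelSorkin}, and its linear structure makes message passing algorithms accessible to analysis.
A prominent such algorithm is {\em Belief Propagation Guided Decimation} (`\BPGD').
Ricci-Tersenghi and Semerjian~\cite{RTS} predicted the density $\dmin<\dsat$ up to which \BPGD\ succeeds with a non-vanishing probability.
After a partial negative result of Yung~\cite{Yung}, their prediction was proved by Chatterjee, Coja-Oghlan, Kang, Krieg, Rolvien and Sorkin~\cite{CCKKRS}.

The theorem from~\cite{CCKKRS} leaves out the threshold itself, and above the threshold it does not say how fast the success probability vanishes.
There is a precise physics prediction for the first of these questions.
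Studying unit propagation on random SAT, Deroulers and Monasson~\cite{DM1,DM2} argued that the transition occurs in a window of width $n^{-1/3}$, inside which the success probability is a stretched exponential with exponent $1/6$.
In this paper we address both questions.

Let $k\geq3$ be fixed and let $d=d(n)>0$.
The random formula $\boldsymbol F$ has variables $x_1,\ldots,x_n$ and $\Po(dn/k)$ independent clauses.
Each clause is the XOR of $k$ literals on distinct variables, with the variables and signs chosen uniformly.
We do not condition on $\boldsymbol F$ being satisfiable.

\subsection{Belief Propagation Guided Decimation}
\BPGD\ fixes $x_1,\ldots,x_n$ in this order.
To fix a variable it substitutes the values chosen so far, iterates Belief Propagation from uniform messages until convergence, and samples a value from the resulting marginal; see~\cite[Section~2.2]{CCKKRS}.
Let $P_n(d)$ be the probability, over $\boldsymbol F$ and the choices of the algorithm, that the output satisfies $\boldsymbol F$.

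{\em Unit Clause Propagation} (`\UCP') satisfies a clause with a single unassigned variable whenever one exists, and otherwise gives the first unassigned variable a random value.
On XORSAT a Belief Propagation marginal is uniform unless unit propagation forces the variable.
Hence the two algorithms can be coupled, formula by formula, so that they succeed or fail together~\cite[Proposition~6.1 and its proof]{CCKKRS}.
Thus $P_n(d)$ is also the success probability of \UCP.
This is the only property of \BPGD\ that we use.

Define
\[
\tau(z)=dz^{k-1},\qquad f(z)=(1-z)\tau'(z),\qquad z^\dagger=\frac{k-2}{k-1},\qquad \dmin=\Big(\frac{k-1}{k-2}\Big)^{k-2}.
\]
On $[0,1]$ the function $f$ attains its maximum $d/\dmin$ at $z^\dagger$.
Theorem~1.1 of~\cite{CCKKRS} states that for fixed $d$,
\begin{equation}\label{eq_old}
\lim_{n\to\infty}P_n(d)=\exp\Big(-\int_0^1\frac{f(z)^2}{4(1-z)(1-f(z))}\dd z\Big)\ \text{ if }d<\dmin,\qquad
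P_n(d)=o(1)\ \text{ if }\dmin<d<\dsat.
\end{equation}

\subsection{The critical window}
Let $\Ai$ be the Airy function and let $-\fa=-2.338\ldots$ be its largest zero.
The function $A=\Ai'/\Ai$ is a decreasing bijection from $(-\fa,\infty)$ to $\RR$.
Let $\zeta$ be its inverse and set
\[
\Lambda(\mu)=\mu^2-\zeta(\mu)>0,\qquad \Phi(x)=\int_{-\infty}^\infty\Lambda(x-t^2)\dd t.
\]
Our first theorem shows that~\eqref{eq_old} extends across the threshold once the pole $1/(1-f)$ is smoothed by $\Lambda$.

\begin{theorem}\label{thm_window}
Let $k\geq3$ and $B>0$, and write $n_z=(1-z)n$.
Uniformly for $0<d\leq\dmin+n^{-1/3}\log^Bn$ we have
\begin{equation}\label{eq_window}
P_n(d)\sim\exp\Big(-\int_0^1\frac{f(z)^2}{2(1-z)}\,n_z^{1/3}\,\Lambda\big(n_z^{1/3}(f(z)-1)\big)\dd z\Big).
\end{equation}
\end{theorem}

Since $\Lambda(\mu)\sim1/(2|\mu|)$ as $\mu\to-\infty$, for fixed $d<\dmin$ we recover~\eqref{eq_old}.
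Inside the window the formula simplifies.
Write $f_0$ for the function $f$ at $d=\dmin$ and let
\[
\beta_n=\Big(\frac{k-1}n\Big)^{1/3},\qquad \varrho_k=\sqrt{\frac{k-2}{2(k-1)}},\qquad
\log C_k=\lim_{\eta\downarrow0}\Big[\frac{\varrho_k}\eta-\int_0^1\frac{f_0(z)^2\,\one\{f_0(z)<1-\eta^2\}}{4(1-z)(1-f_0(z))}\dd z\Big].
\]

\begin{corollary}\label{cor_window}
If $d=(1+x\beta_n)\dmin$ with $x=x(n)$ bounded, then $P_n(d)\sim C_k\exp\big(-\varrho_k\beta_n^{-1/2}\Phi(x)\big)$.
\end{corollary}

For example, for $k=3$ we have $\dmin=2$, $C_3=\mathrm e$ and $P_n(2)\sim\exp(1-2^{-7/6}\Phi(0)n^{1/6})$.

\subsection{Beyond the threshold}
For $d>\dmin$ the equation $f(z)=1$ has two solutions $z_*<z^*$ in $(0,1)$.
Let
\[
\dexc=\frac{(2k-3)^{k-1}}{(k-1)(2k-4)^{k-2}}>\dmin,\qquad z_0=\Big(\frac{2(k-2)}{d(k-1)}\Big)^{1/(k-1)}.
\]
If $d\leq\dexc$, set $a=b=z^*$.
If $d>\dexc$, let $(a,b)$ be the solution of
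\begin{equation}\label{eq_ab}
a+b+\frac2{\tau'(a)}=2,\qquad (1-b)\tau'(a)=\exp\Big(\frac{\tau(a)-\tau(b)}2\Big),\qquad z_*<a<z_0,\quad z^*<b<1;
\end{equation}
Proposition~\ref{prop_weights} shows that there is exactly one.
Define
\begin{align*}
I(d)&=\int_{z_*}^a\big(f(z)-1-\log f(z)\big)\dd z+\frac12\int_a^bf(z)\dd z-(1-a)\log f(a),\\
J(d)&=2^{-1/3}\fa\int_{z_*}^a\Big(\frac{k-2}z-\frac{\tau'(z)}2\Big)^{2/3}\dd z.
\end{align*}

\begin{theorem}\label{thm_super}
Let $k\geq3$ and $D>\dmin$.
There is $C=C(k,D)$ such that for large $n$ and all $\dmin+n^{-1/3}\leq d\leq D$,
\[
\big|\log P_n(d)+I(d)n+J(d)n^{1/3}\big|\leq\frac{\log^Cn}{\sqrt{d-\dmin}}.
\]
Moreover, $I(d)=\Omega((d-\dmin)^{5/2})$ on $(\dmin,D]$, and $I$ is analytic on $(\dmin,\dexc)$ but not at $\dexc$.
\end{theorem}

The ranges of the two theorems overlap.
Taking $B$ large, we see that together they determine $\log P_n(d)$ to a factor $1+o(1)$ for every sequence $d(n)$ that is bounded away from $0$ and $\infty$.
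This includes $d\geq\dsat$.
For $k=3$ the second threshold is $\dexc=9/4$, which lies between $\dmin=2$ and $\dsat\approx2.754$.

\subsection{Random $k$-SAT}
The prediction from~\cite{DM1} concerns \UCP\ on random $k$-SAT, where the clauses are disjunctions, with a fixed number of clauses.
Our results cover this setting as well.

\begin{corollary}\label{cor_sat}
Let $k\geq3$.
\begin{enumerate}[(i)]
\item On a random $k$-SAT formula with $\Po(\alpha n)$ clauses \UCP\ succeeds with probability exactly $P_n(2^{1-k}k\alpha)$.
\item Let $\alpha_k=2^{k-1}\dmin/k$.
On a random $k$-SAT formula with precisely $m=(1+x\beta_n)\alpha_kn$ independent clauses, where $x=x(n)$ is bounded, \UCP\ succeeds with probability
\[
(1+o(1))\,C_k\exp\Big(-\varrho_k\beta_n^{-1/2}\Phi(x)-\frac{\varrho_k^2\Phi'(x)^2}{2(k-1)\alpha_k}\Big).
\]
\end{enumerate}
\end{corollary}

For $k=3$ we have $\alpha_3=8/3$, and the leading term of the exponent is the one predicted in~\cite{DM1}.

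\section{Overview}

\noindent
In this section we reduce the theorems to four propositions and discuss related work.
We write $\tO(\,\cdot\,)$ for an $O(\,\cdot\,)$ that may hide a fixed power of $\log n$.

\subsection{A weighted queue}
The starting point is an exact formula for $P_n(d)$ in terms of a queue with independent arrivals.
Let $\delta_0=0$ and for $1\leq s\leq n$ let
\[
\delta_s=d\binom{s-1}{k-2}\Big/\binom{n-1}{k-1},\qquad f_s=2(n-s+1)(1-\mathrm e^{-\delta_s/2}),\qquad
\kappa_s^\circ=\log\frac{n-s+2}{n-s+1}-\frac{\delta_{s-1}}2.
\]
Given arbitrary {\em weights} $\omega_0=\omega_1,\omega_2,\ldots,\omega_n>0$, set
\[
\varphi_s=\omega_sf_s,\qquad\kappa_s=\kappa_s^\circ+\log(\omega_{s-1}/\omega_s).
\]
Let $\xi_s$ be independent $\Po(\varphi_s)$ variables, let $Q_0=0$ and $Q_s=(Q_{s-1}-1)^++\xi_s$, and define
\[
Z=\ex\Big[\one\{Q_n=0\}\prod_{s=1}^n\omega_s^{\one\{Q_{s-1}=0\}}\mathrm e^{-\kappa_sQ_{s-1}}\Big].
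\]
Equivalently, $Z=(T_1\cdots T_n\one_{\{0\}})(0)$ with the positive operators
\[
(T_sh)(q)=\omega_s^{\one\{q=0\}}\mathrm e^{-\kappa_sq}\,\ex\big[h((q-1)^++\xi_s)\big]\qquad(q=0,1,2,\ldots).
\]

\begin{proposition}\label{prop_queue}
For any choice of weights, $P_n(d)=Z\exp\big(\sum_{s=1}^n(\varphi_s-\log\omega_s)-dn/k\big)$.
\end{proposition}

The continuous counterparts of these parameters involve the functions
\begin{align*}
X_0(z)&=(1-z)\mathrm e^{\tau(z)/2},& K_0(z)&=-(\log X_0)'(z)=\frac{1-f(z)/2}{1-z},\\
X_1(z)&=\mathrm e^{\tau(z)/2}/\tau'(z),& K_1(z)&=-(\log X_1)'(z)=\frac{k-2}z-\frac{\tau'(z)}2.
\end{align*}
Indeed, $\delta_s=\tau'(s/n)/n+O(n^{-2})$.
Therefore, $f_s=f(s/n)+O(1/n)$ and
\begin{equation}\label{eq_kappa}
\kappa_s^\circ=K_0(s/n)/n+O(n^{-2})\ \text{ if }n-s=\Omega(n),\qquad
0\leq\kappa_s^\circ\leq\frac1{n-s+1}\ \text{ if }f(s/n)\leq\frac32.
\end{equation}

\subsection{The critical window}
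For Theorem~\ref{thm_window} we take $\omega_s=1$.
Near $z=s/n$ the queue then resembles a reflected diffusion with drift $f(z)-1$ that is killed at a rate proportional to its position.
The principal eigenvalue $\lambda(z)$ of this diffusion is given by
\begin{equation}\label{eq_params}
\sigma^2=f+(1-f)^2,\quad\gamma=\frac{K_0}n,\quad\beta=\Big(\frac{2\gamma}{\sigma^2}\Big)^{1/3},\quad\mu=\frac{f-1}{\sigma^2\beta},\quad q_0=f-\frac12,\quad\lambda=\gamma\Big(q_0+\frac{\Lambda(\mu)}\beta\Big),
\end{equation}
all of which are functions of $z$.

\begin{proposition}\label{prop_window}
Assume that $0<d\leq\dmin+n^{-1/3}\log^Bn$ and $\omega_s=1$ for all $s$.
For every small fixed $\eta>0$,
\[
\log Z=-n\int_0^{1-\eta}\lambda(z)\dd z+O(\eta)+o(1)
\]
uniformly in $d$, where the constant in $O(\eta)$ does not depend on $\eta$.
\end{proposition}

Theorem~\ref{thm_window} follows from Propositions~\ref{prop_queue} and~\ref{prop_window} by a short calculation (Section~\ref{sec_finish}).

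\subsection{The optimal weights}
If all $\omega_s\leq1$ and all $\kappa_s\geq0$, then $Z\leq1$ and Proposition~\ref{prop_queue} bounds $P_n(d)$ from above.
For $d>\dmin$ we choose weights for which this bound is tight on the exponential scale.
Let
\[
X(z)=\begin{cases}X_0(z)&\text{if }z\leq z_*\text{ or }z\geq b,\\ X_1(z)&\text{if }z_*\leq z\leq a,\\ X_1(a)&\text{if }a\leq z\leq b,\end{cases}
\qquad\omega=\frac X{X_0},\qquad\varphi=\omega f,\qquad K=-(\log X)',
\]
where $\omega(1)=1$ and we use left derivatives at the break points.

\begin{proposition}\label{prop_weights}
Let $\dmin<d\leq D$ and $\eps=d-\dmin$.
For $d>\dexc$ the system~\eqref{eq_ab} has a unique solution.
Furthermore, the following hold uniformly in $d$.
\begin{enumerate}[(i)]
\item We have $z_*,1-b=\Omega(1)$ and $|f(z)-1|=\Omega(\sqrt\eps\,\mathrm{dist}(z,\{z_*,z^*\}))$ for $z\in[0,1]$.
\item The function $\omega$ is Lipschitz, $\Omega(1)\leq\omega\leq1$ and $K\geq0$.
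\item On $[0,z_*]\cup(b,1)$ we have $\omega=1$, $\varphi=f\leq1$ and $K=K_0$.
On $(z_*,a]$ we have $\omega=1/f$, $\varphi=1$ and $K=K_1$.
On $(a,b]$ we have $K=0$, and $\vartheta(z)=\int_a^z(\varphi-1)$ satisfies $\vartheta\geq0$ and $\vartheta(b)=0$.
\item We have $I(d)=\int_0^1(f-\varphi+\log\omega)=\Omega(\eps^{5/2})$.
The function $I$ is analytic on $(\dmin,\dexc)$ but not at $\dexc$.
\end{enumerate}
\end{proposition}

Thus, under these weights the queue is stable outside $[z_*,b]$ and critical on $[z_*,a]$.
For $d>\dexc$ its mean makes a macroscopic excursion $n\vartheta$ during $[a,b]$.
The critical stretch is the source of the $n^{1/3}$ term.

\begin{proposition}\label{prop_super}
If $\dmin+n^{-1/3}\leq d\leq D$ and $\omega_s=\omega(s/n)$, then $\log Z=-J(d)n^{1/3}+\tO((d-\dmin)^{-1/2})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_super}]
Since $\int_0^1f=d/k$ and $\omega$ is Lipschitz, Proposition~\ref{prop_weights}~(iv) shows that the exponent in Proposition~\ref{prop_queue} equals $-I(d)n+O(1)$.
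Now apply Proposition~\ref{prop_super}.
The assertions about $I$ are part of Proposition~\ref{prop_weights}.
\end{proof}

\subsection{Discussion}
The view of unit clauses as a queue goes back to Chao and Franco~\cite{ChaoFranco} and to Frieze and Suen~\cite{FriezeSuen}, who obtained limiting success probabilities on random SAT below the threshold.
The exploration in Section~\ref{sec_queue} is in the spirit of the analysis of Poisson random hypergraphs by Darling and Norris~\cite{DarlingNorris}.
The proof of~\eqref{eq_old} in~\cite{CCKKRS} combines differential equations with a count of short cycles.
It follows the typical run of the algorithm, whereas we have to deal with events of very small probability.

The exponents $1/3$ and $1/6$, the killed diffusion and the scaling function $\Phi$ are due to Deroulers and Monasson~\cite{DM1,DM2}, who derived them non-rigorously and also studied sub-leading corrections.
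They further predicted $I(d)\sim\frac4{15}(d/\dmin-1)^{5/2}$ as $d\downarrow\dmin$ for $k=3$, which agrees with our formula.
Heuristic large deviations calculations for search algorithms appear in~\cite{CoccoMonasson,MontanariZecchina}.
We are not aware of earlier rigorous results on the decay of the success probability at or above the threshold, nor of an earlier appearance of $J$ or $\dexc$.
Sub- and supersolutions built from the Airy function were used by Elvey Price, Fang and Wallner~\cite{EFW} to prove stretched exponential asymptotics in enumeration.
We use the same idea, together with a first order corrector of the kind familiar from averaging theory.

Some questions remain open.
For fixed $d>\dmin$ we determine $P_n(d)$ only up to a factor $\exp(\log^{O(1)}n)$, and not up to $1+o(1)$.
Moreover, \cite{DM1} predicts the same scaling law for other ways of making the free choices, such as the generalised unit clause rule.
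We treat the uniform rule only.

\subsection{Preliminaries and notation}
We assume that $n$ is large.
The letters $c,C$ denote positive constants that may change from line to line.
Constants may depend on $k,B,D$ and, except in terms $O(\eta)$, on $\eta$, but never on $d$.

We need the following standard facts about the Airy function~\cite[Chapter~9]{DLMF}.
From $\Ai''(x)=x\Ai(x)$ we get
\[
A'(x)=x-A(x)^2=-\Ai(x)^{-2}\int_x^\infty\Ai^2<0\qquad(x>-\fa).
\]
Further, $A(x)=1/(x+\fa)+O(x+\fa)$ as $x\downarrow-\fa$, and $A(x)=-\sqrt x-1/(4x)+O(x^{-5/2})$ as $x\to\infty$.
Both expansions may be differentiated.
Inverting them yields the following.

\begin{fact}\label{fact_airy}
We have $\Lambda=-A'\circ\zeta>0$ and $\zeta'=-1/\Lambda$.
As $\mu\to-\infty$ we have $\Lambda(\mu)=1/(2|\mu|)+O(\mu^{-4})$.
As $\mu\to\infty$ we have $\zeta(\mu)+\fa\sim1/\mu$.
Moreover, $\mu^j\Lambda^{(j)}(\mu)=O(\Lambda(\mu))$ on $\RR$ for $j=1,2$.
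\end{fact}

In particular, $\Phi$ is finite and continuously differentiable.
We also use the hitting time theorem~\cite{HK}.

\begin{fact}\label{fact_hit}
A random walk with independent $\Po(1)-1$ steps that starts at $q\geq1$ first hits $0$ at time $\ell$ with probability $\frac q\ell\,\pr[\Po(\ell)=\ell-q]$.
\end{fact}

\subsection{Organisation}
Sections~\ref{sec_queue} and~\ref{sec_window} contain the proofs of Propositions~\ref{prop_queue} and~\ref{prop_window}.
In Section~\ref{sec_finish} we deduce Theorem~\ref{thm_window} and the two corollaries.
Sections~\ref{sec_weights} and~\ref{sec_super} deal with Propositions~\ref{prop_weights} and~\ref{prop_super}.

\section{Proof of Proposition~\ref{prop_queue}}\label{sec_queue}

\noindent
We run \UCP\ in $n$ steps, assigning one variable per step.
Once $k-1$ variables of a clause are assigned, the clause {\em demands} a value of its last variable.
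An unassigned variable is {\em pending} if it has received a demand, and {\em untouched} otherwise.
A step assigns a pending variable if there is one; otherwise the step is {\em free}.
The algorithm succeeds iff no variable receives two different demands.

After the $s$-th assignment we reveal the clauses that consist of the variable just assigned, $k-2$ variables assigned earlier and one unassigned variable.
None of these has been inspected before.
The numbers of clauses with a given set of variables and a given parity are independent Poisson variables with mean $d/(2\binom{n-1}{k-1})$.
Hence, given the past, the numbers of new demands for each unassigned variable and each of the two values are independent $\Po(\delta_s/2)$ variables.
Thus, a pending variable escapes a conflict with probability $\mathrm e^{-\delta_s/2}$.
An untouched variable stays untouched with probability $\mathrm e^{-\delta_s}$, and it becomes pending without a conflict with probability $2\mathrm e^{-\delta_s/2}(1-\mathrm e^{-\delta_s/2})$.

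Suppose that $j_s$ variables become pending in step $s$.
Then the number of pending variables obeys $Q_0=0$ and $Q_s=(Q_{s-1}-1)^++j_s$.
The possible sequences $(j_s)$ are precisely those with $Q_n=0$, because this condition implies that the number $U_s=n-s-Q_s$ of untouched variables is never negative.
The probability of succeeding with a given such sequence equals
\[
\prod_{s=1}^n\mathrm e^{-(n-s)\delta_s/2}\binom{U_s+j_s}{j_s}\big(2(1-\mathrm e^{-\delta_s/2})\big)^{j_s}\mathrm e^{-\delta_sU_s/2}.
\]
Let $\iota_s=\one\{Q_{s-1}=0\}$ and $v_s=\exp(-\frac12\sum_{t\leq s}\delta_t)$.
We have $\sum_s(n-s)\delta_s=dn/k$ and $U_s+j_s=U_{s-1}-\iota_s$, while $U_{s-1}=n-s+1$ if $\iota_s=1$.
Hence the binomial coefficients telescope, and $U_s=\sum_{t>s}(j_t+\iota_t)$.
The product therefore equals
\[
\mathrm e^{-dn/(2k)}\,n!\prod_{s=1}^n\frac{(2(v_{s-1}-v_s))^{j_s}}{j_s!}\Big(\frac{v_{s-1}}{n-s+1}\Big)^{\iota_s}
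=\mathrm e^{-dn/(2k)}\,n!\prod_{s=1}^n\frac{\varphi_s^{j_s}}{j_s!}\,\omega_s^{\iota_s}\,w_s^{-j_s-\iota_s},
\]
where $w_s=\omega_s(n-s+1)/v_{s-1}$.
Now $j_s+\iota_s=1+Q_s-Q_{s-1}$, $Q_0=Q_n=0$ and $w_{s-1}/w_s=\mathrm e^{\kappa_s}$ for $s\geq2$.
Consequently,
\[
n!\prod_{s=1}^nw_s^{-j_s-\iota_s}=\prod_{s=1}^n\frac{v_{s-1}}{\omega_s}\,\mathrm e^{-\kappa_sQ_{s-1}}=\mathrm e^{-dn/(2k)}\prod_{s=1}^n\frac{\mathrm e^{-\kappa_sQ_{s-1}}}{\omega_s}.
\]
Since $\varphi_s^{j}/j!=\mathrm e^{\varphi_s}\pr[\xi_s=j]$, summing on $(j_s)$ completes the proof.\qed

\section{Proof of Proposition~\ref{prop_window}}\label{sec_window}

\noindent
We construct functions $h_s$ with $T_sh_s\approx\mathrm e^{-\lambda_s}h_{s-1}$ and a total error of $o(1)$.
This approximation holds only for moderate queue lengths.
Larger ones are absorbed by a second family $g_s$, which is negligible near $q=0$ but contracts wherever it matters.
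In this section a dot denotes a derivative with respect to $z$.

\subsection{The Airy profile}
For $\mu\in\RR$ write $\zeta=\zeta(\mu)$ and $\Lambda=\Lambda(\mu)$, and for $y>-\fa-\zeta$ let
\[
G=G(y,\mu)=\mu y-\log\frac{\Ai(\zeta+y)}{\Ai(\zeta)},\qquad p=\partial_yG=\mu-A(\zeta+y).
\]
With primes denoting $y$-derivatives, the identities $A'(x)=x-A(x)^2$ and $\zeta'(\mu)=-1/\Lambda$ give
\begin{equation}\label{eq_G}
G(0,\mu)=p(0)=0,\qquad p'>0,\qquad p'(0)=\Lambda,\qquad p^2-p'-2\mu p=y-\Lambda,\qquad\partial_\mu G=y-p/\Lambda.
\end{equation}
The following function will compensate for the variation of $\mu$ in time.

\begin{lemma}\label{lem_corrector}
Let $\rho=-(\mu/3+1/(2\Lambda))/\Lambda$ and $\Gamma(\mu)=\rho-2\zeta/3-\mu/\Lambda$.
Then $u(y,\mu)=y(\mu-p)/3+y/(2\Lambda)+\rho p$ satisfies
\[
u'(0)=0,\qquad u''+2(\mu-p)u'=y-p/\Lambda-\Gamma(\mu).
\]
\end{lemma}
\begin{proof}
Write $\bar A=A(\zeta+y)=\mu-p$ and $\mathcal Lv=v''+2\bar Av'$.
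From $\bar A'=\zeta+y-\bar A^2$ we get $\mathcal Lp=-1$, $\mathcal Ly=2\bar A$ and $\mathcal L(y\bar A)=3y+2\zeta$.
This yields the second identity.
The first one holds because $u'(0)=\mu/3+1/(2\Lambda)+\rho\Lambda$.
\end{proof}

\subsection{The trial functions}
Let $N=\lfloor(1-\eta)n\rfloor$, $L=\log^{B+1}n$ and $Y=L^5$.
For $z\in[0,1-\eta]$ we use the parameters~\eqref{eq_params} and
\[
M=1+\max\{0,-\mu\},\qquad R=Y/(\beta M),\qquad\nu=\max\{0,1-f\},\qquad y=\beta(q-q_0).
\]
A subscript $s$ on any of these except $f$ and $\lambda$ indicates the value at $z=s/n$.

We have $f\leq1+O(n^{-1/3}\log^Bn)$, and hence $K_0\geq0.45$.
The functions $\sigma^2$ and $n^{1/3}\beta$ are $\Theta(1)$ and have bounded derivatives.
Further, $\mu=O(\log^Bn)$ when $\mu>0$, and $\beta M=O(1)$.
Since $f_0(z)\leq1-c(z-z^\dagger)^2$ and $\dot f=O(|z-z^\dagger|)$, we obtain
\begin{equation}\label{eq_M}
n^{1/3}(z-z^\dagger)^2=O(M+L),\qquad\dot\mu=O(n^{1/3}|\dot f|+|\mu|)=\tO(n^{1/6}M^{1/2}),\qquad\ddot\mu=O(n^{1/3}).
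\end{equation}

Consider real $q\in[-1,3R]$.
Then $y=O(Y/M)$ and $y\geq-2\beta$, so that $\zeta+y+\fa\geq c/L$.
The expansions of $A$ show that
\begin{equation}\label{eq_p}
p'=\tO(M^{-1}),\quad p''=\tO(M^{-3}),\quad p=\tO(M^{-2}),\quad G=\tO(M^{-3}).
\end{equation}
If $M\geq Y$, then $\zeta+y=\Theta(M^2)$, whence $p''=O(M^{-3})$ and $1/\Lambda=O(M)$.
Thus, by Taylor's formula,
\begin{equation}\label{eq_far}
y-p/\Lambda=O(Y^2M^{-4})\qquad\text{if }M\geq Y.
\end{equation}
Call $z$ {\em central} if $\mu(z)\geq-3Y$.
For central $z$ the functions $G,u,\Gamma$ and their partial derivatives in $y,\mu$ of any fixed order are $\tO(1)$.

Let $\chi:\RR\to[0,1]$ be a smooth function with bounded derivatives such that $\chi=1$ on $[-Y,\infty)$ and $\chi=0$ on $(-\infty,-2Y]$.
Define
\[
H(z,q)=\mathrm e^{-G(y,\mu)}\big(1+\epsilon(z)u(y,\mu)\big),\qquad\epsilon=\frac{2\dot\mu\chi(\mu)}{n\sigma^2\beta^2}.
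\]
By~\eqref{eq_M} we have $\epsilon=\tO(n^{-1/6})$ and $\dot\epsilon=\tO(1)$.
With a small constant $c_1>0$, set for $0\leq s\leq N$ and integers $q\geq0$
\[
h_s(q)=H(s/n,q)\one\{q\leq2R_s\},\qquad g_s(q)=\exp(-L^4+c_1\nu_sq),\qquad\lambda_s=\lambda(s/n)+\frac{\dot\mu_s\chi(\mu_s)\Gamma(\mu_s)}n.
\]
Finally, with $C$ large enough, let
\[
e_s=L^C\big(n^{-4/3}+n^{-1}M_s^{-3}\big)+CY^2\int_{(s-1)/n}^{s/n}\one\{M\geq Y\}|\dot\mu|M^{-4}\dd z.
\]

\begin{lemma}\label{lem_sums}
We have $\max_se_s=\tO(n^{-5/6})$, $\sum_{s=1}^Ne_s=o(1)$ and $\sum_{s=1}^N\lambda_s=n\int_0^{1-\eta}\lambda\dd z+o(1)$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq_M}, which also shows that $\frac1n\sum_sM_s^{-3}$ and $\int M^{-3}\dd z$ are $\tO(n^{-1/6})$.
Where $M\geq Y$ we have $M=\Theta(n^{1/3}(1-f))$.
As $f$ is unimodal, substituting $t=n^{1/3}(1-f)$ gives $\int\one\{M\geq Y\}n^{1/3}|\dot f|M^{-4}\dd z=O(Y^{-3})$.
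Hence $\sum_se_s=\tO(n^{-1/6})+O(1/Y)$.

The $z$-derivatives of $\lambda$ and of $\dot\mu\chi(\mu)\Gamma(\mu)/n$ are $\tO(n^{-1/3})$.
We may therefore replace $\sum_s\lambda_s$ by the corresponding integral.
Finally, $\int_0^{1-\eta}\dot\mu\,\chi(\mu)\Gamma(\mu)\dd z=\int_{\mu(0)}^{\mu(1-\eta)}\chi\Gamma=0$, because $\mu(0),\mu(1-\eta)<-2Y$.
\end{proof}

\subsection{One step}
The next two lemmas hold for all $1\leq s\leq N$ and all integers $q\geq0$.

\begin{lemma}\label{lem_g}
We have $\mathrm e^{\lambda_s}T_sg_s\leq(1-3e_s)g_{s-1}+e_sh_{s-1}$.
Moreover, $T_sg_s=O(g_{s-1})$.
\end{lemma}
\begin{proof}
Let $q\geq1$.
Since $\kappa_s\geq1/(3n)$ and $c_1$ is small,
\begin{align*}
\frac{T_sg_s(q)}{g_{s-1}(q)}&=\exp\big(-\kappa_sq+c_1(\nu_s-\nu_{s-1})q-c_1\nu_s+f_s(\mathrm e^{c_1\nu_s}-1)\big)
\leq\exp\Big(-\frac q{4n}-\frac{c_1\nu_s^2}2+O(1/n)\Big).
\end{align*}
Further, $T_sg_s(0)=O(\mathrm e^{-L^4})$, which proves the second claim.

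We have $\lambda_s+4e_s\leq n^{-2/3}L^2$.
Hence $\mathrm e^{\lambda_s}T_sg_s(q)\leq(1-3e_s)g_{s-1}(q)$ unless either $q=0$, or $q\leq8n^{1/3}L^2$ and $\nu_s=O(n^{-1/3}L)$.
In the first case $h_{s-1}(q)\geq1/2$.
In the second case $|\mu|=O(L)$, $y=O(L^2)$ and $q\leq R$ at times $s-1$ and $s$.
Then $p=O(L)$, so $G=O(L^3)$, and also $\nu_sq=O(L^3)$.
In both cases $T_sg_s(q)\leq\exp(-L^4+O(L^3))h_{s-1}(q)\leq n^{-10}h_{s-1}(q)$.
\end{proof}

\begin{lemma}\label{lem_h}
We have $|\mathrm e^{\lambda_s}T_sh_s-h_{s-1}|\leq e_s(h_{s-1}+g_{s-1})$.
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{eq_tail}
h_s(q)\leq n^{-10}g_s(q)\qquad\text{if }q\geq R_s/2.
\end{equation}
If $\mu_s<-1$, then $\nu_sq\geq cY$ and $h_s\leq2$.
If $\mu_s\geq-1$, then $y\geq Y/5$.
Since $p\geq-1-A(y-\fa)$, we have $G\geq y-O(1)$ in this case.
As $Y=L^5$, either way~\eqref{eq_tail} follows.
Because $R_{s-1}\sim R_s$, the bound~\eqref{eq_tail} and Lemma~\ref{lem_g} prove the assertion for $q>R_s$.

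Now let $q\leq R_s$, evaluate all parameters at $z=s/n$ and write $H(q)=H(s/n,q)$.
Let $\theta=\tO(n^{-4/3}+n^{-1}M^{-3})$ stand for a generic error term.
Since $\sigma^2\beta^3/2=\gamma$, \eqref{eq_G} and Lemma~\ref{lem_corrector} yield
\begin{equation}\label{eq_ode}
(f-1)H'+\frac{\sigma^2}2H''=(\gamma q-\lambda)H+\frac{\dot\mu\chi}n\,\mathrm e^{-G}\Big(y-\frac p\Lambda-\Gamma\Big),\qquad H'(q_0)=0,
\end{equation}
where primes denote $q$-derivatives.
By~\eqref{eq_p}, on $[-1,2R]$ we have $H',H''=\tO(n^{-1/3})H$ and $H'''=\tO(n^{-1}M^{-3})H$.
Moreover, $H(q')=O(H(q))$ for $q-1\leq q'\leq2R$, because $G$ increases for $y\geq0$ and $\beta p=o(1)$.
As $R\geq cY$, the event $\xi_s>R$ contributes $O(n^{-10})H(q)$ to each expectation below.

The first two moments of $\xi_s-1$ are $f-1+O(1/n)$ and $\sigma^2+O(1/n)$.
So for $q\geq1$ Taylor's formula gives
\begin{equation}\label{eq_taylor}
\ex\big[h_s((q-1)^++\xi_s)\big]=H(q)+(f-1)H'(q)+\frac{\sigma^2}2H''(q)+\theta H(q).
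\end{equation}
This remains true for $q=0$.
Indeed, $\ex[\xi_s-1/2]=q_0+O(1/n)$, and thus the change from $H(\xi_s-1)$ to $H(\xi_s)$ alters the expectation by $H'(q_0)+\theta H(0)=\theta H(0)$.

Next, $\gamma q-\lambda=\tO(n^{-2/3})$, and $\kappa_sq=\gamma q+\theta$ by~\eqref{eq_kappa}.
The last term of the differential equation in~\eqref{eq_ode} is $\tO(n^{-5/6})H$ and vanishes unless $z$ is central.
Replacing $\mathrm e^{-G}$ by $H$ in it therefore costs $\theta H$.
Thus \eqref{eq_ode} and~\eqref{eq_taylor} show that
\begin{equation}\label{eq_space}
\log\frac{\mathrm e^{\lambda_s}T_sh_s(q)}{h_s(q)}=\frac{\dot\mu\chi}n\Big(y-\frac p\Lambda\Big)+\theta.
\end{equation}

We are left to compare $h_s$ and $h_{s-1}$.
By~\eqref{eq_G} and~\eqref{eq_p}, at fixed $q$,
\[
\frac{\mathrm d}{\mathrm dz}G=\dot\mu\Big(y-\frac p\Lambda\Big)+p\Big(\frac{\dot\beta}\beta y-\beta\dot q_0\Big)=\dot\mu\Big(y-\frac p\Lambda\Big)+\tO(M^{-3}).
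\]
Suppose that $s/n$ is central.
Then the second $z$-derivative of $G$ is $\tO(n^{1/3})$ and the $z$-derivative of $\epsilon u$ is $\tO(1)$.
Hence $\log(h_{s-1}(q)/h_s(q))=\dot\mu(y-p/\Lambda)/n+\theta$.
This differs from~\eqref{eq_space} by $(1-\chi)\dot\mu(y-p/\Lambda)/n+\theta$, which is at most $e_s/2$ in absolute value by~\eqref{eq_far}.
If $s/n$ is not central, then $\chi(\mu)=0$ throughout $[(s-1)/n,s/n]$.
Integrating $\mathrm dG/\mathrm dz$ and using~\eqref{eq_far}, we reach the same conclusion.
\end{proof}

\subsection{The last $\eta n$ steps}
Let $W=T_{N+1}\cdots T_n\one_{\{0\}}$.

\begin{lemma}\label{lem_end}
We have $(1-O(\eta)-o(1))(h_N-g_N)\leq W\leq(1+o(1))(h_N+g_N)$.
\end{lemma}
\begin{proof}
By~\eqref{eq_kappa} we have $0\leq W\leq1$.
Further, $R_N=\Theta(Y)$ and $M_N=\Theta(n^{1/3})$.
So $h_N(q)=1+o(1)$ for $q\leq2R_N$, while $h_N(q)=0$ and $g_N(q)\geq1$ for $q>2R_N$.
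It thus suffices to show that $W(q)\geq1-O(\eta)-o(1)$ for $q=O(Y)$.

Start the queue at $Q_N=q$ and let $V_s=\ex[2^{Q_s}]-1$.
For $s>N$ we have $f_s=O((n-s+1)/n)$, and in particular $f_s\leq1/4$.
Hence $V_s\leq\mathrm e^{f_s}(1+V_{s-1}/2)-1\leq\frac23V_{s-1}+2f_s$, and so
\[
V_s\leq2^q(2/3)^{s-N}+O((n-s+1)/n).
\]
By Jensen's inequality, $\ex[Q_s]\leq\log_2(1+V_s)\leq\min\{q+1,2V_s\}$.
Using the first bound for $s\leq N+Y^2$ and the second one thereafter, we get $\sum_{s>N}\kappa_s\ex[Q_{s-1}]\leq O(\eta)+o(1)$.
Finally, $W(q)\geq1-\sum_{s>N}\kappa_s\ex[Q_{s-1}]-\pr[Q_n>0]$ and $\pr[Q_n>0]\leq V_n=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_window}]
Lemmas~\ref{lem_g} and~\ref{lem_h} imply that
\[
\mathrm e^{\lambda_s}T_s(h_s+g_s)\leq(1+2e_s)(h_{s-1}+g_{s-1}),\qquad\mathrm e^{\lambda_s}T_s(h_s-g_s)\geq(1-2e_s)(h_{s-1}-g_{s-1}).
\]
The operators $T_s$ are linear and monotone, $Z=(T_1\cdots T_NW)(0)$, and $h_0(0)\pm g_0(0)=1+o(1)$.
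Thus the assertion follows from Lemmas~\ref{lem_sums} and~\ref{lem_end}.
\end{proof}

\section{Proofs of Theorem~\ref{thm_window} and its corollaries}\label{sec_finish}

\begin{proof}[Proof of Theorem~\ref{thm_window}]
Since $\sum_s(n-s)\delta_s=dn/k$, for $\omega_s=1$ the exponent in Proposition~\ref{prop_queue} equals
\[
\sum_{s=1}^n\Big(\delta_s-\frac{(n-s+1)\delta_s^2}4\Big)+o(1)=\int_0^1\frac{f-f^2/4}{1-z}\dd z+o(1).
\]
Let $E(z)$ be the integrand in~\eqref{eq_window} and let $E^*(z)=n\lambda(z)-(f-f^2/4)/(1-z)$.
Near $z=1$ both $E(z)$ and $f/(1-z)$ are bounded.
By Proposition~\ref{prop_window} it therefore suffices to prove that $\int_0^{1-\eta}|E-E^*|=o(1)$ for each fixed $\eta$.

If $|z-z^\dagger|\geq n^{-1/8}$, then $1-f\geq c(z-z^\dagger)^2$.
Fact~\ref{fact_airy} gives $\Lambda(\mu)/\beta=\sigma^2/(2(1-f))+O(n^{-1}(1-f)^{-4})$.
Moreover,
\[
\Big(1-\frac f2\Big)\Big(f-\frac12+\frac{\sigma^2}{2(1-f)}\Big)-f+\frac{f^2}4=\frac{f^2}{4(1-f)}.
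\]
Hence both $E$ and $E^*$ equal $f^2/(4(1-z)(1-f))+O(n^{-1}(1-f)^{-4})$.
The error integrates to $O(n^{-1/8})$.

For the remaining $z$ we note that $\sigma^2$ and $\beta n_z^{1/3}$ are $\Theta(1)$ and equal to $1+O(|1-f|)$, and that $K_0=f^2/(2(1-z))+O(|1-f|)$.
Since $\mu\Lambda'(\mu)=O(\Lambda(\mu))$, we obtain
\[
|E-E^*|=O\big(1+|1-f|\Lambda(\mu)/\beta\big)=O\big(1+|\mu|\Lambda(\mu)\big)=\tO(1).
\]
So these $z$ contribute $\tO(n^{-1/8})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_window}]
Near $z^\dagger$ use the analytic coordinate $t=\mathrm{sgn}(z-z^\dagger)\sqrt{1-f_0(z)}$.
Let
\[
r(t)=\Big(\frac{1-z}{1-z^\dagger}\Big)^{1/3},\qquad w(t)=\frac{f_0(z)^2\,r(t)}{2(1-z)}\frac{\mathrm dz}{\mathrm dt},\qquad\mu_t=x-(1+x\beta_n)\frac{t^2}{\beta_n}.
\]
Since $f_0''(z^\dagger)=-(k-1)^3/(k-2)$, we have $w(0)=\varrho_k$.
In the coordinate $t$ the integrand in the definition of $C_k$ reads $w(t)/(2r(t)t^2)$.
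Thus the limit defining $C_k$ exists.

Fix a small $\eta>0$.
The part of the integral in~\eqref{eq_window} with $f_0<1-\eta^2$ converges to the integral in the definition of $C_k$.
The remaining part equals
\[
\frac{(1+x\beta_n)^2}{\beta_n}\int_{-\eta}^\eta w(t)\Lambda(r(t)\mu_t)\dd t.
\]
By Fact~\ref{fact_airy}, uniformly in $\mu$,
\[
w(t)\Lambda(r(t)\mu)+w(-t)\Lambda(r(-t)\mu)=2\varrho_k\Lambda(\mu)(1+O(t^2)).
\]
Further, $\mu_t$ is even in $t$ and $t^2\Lambda(\mu_t)/\beta_n=O(1)$.
Finally, $\int_{|t|>S}\Lambda(x-t^2)\dd t\sim1/S$ as $S\to\infty$.
Hence the remaining part equals $\varrho_k\beta_n^{-1/2}\Phi(x)-\varrho_k/\eta+O(\eta)+o(1)$.
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sat}]
In $k$-SAT a clause makes a demand once $k-1$ of its literals are false.
Each of the $2^k\binom nk$ possible clauses occurs a Poisson number of times.
So in step $s$ the numbers of new demands for each unassigned variable and each value are independent Poisson variables with mean $\alpha n\binom{s-1}{k-2}/(2^k\binom nk)$.
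This equals $\delta_s/2$ for $d=2^{1-k}k\alpha$.
The process is thus the same as in Section~\ref{sec_queue}, which proves (i).

For (ii) we may assume that $x$ converges.
Let $\Delta=\varrho_k\Phi'(x)/\sqrt{(k-1)\alpha_k}$.
Consider a formula with $\vm$ clauses, where $\vm$ has distribution $\Po(m)$, and let $\mathcal S$ be the event that \UCP\ succeeds.
Let $\pi(m')$ be the success probability with $\Po(m')$ clauses.
For fixed $t\in\RR$ and $\theta=t/\sqrt m$, part (i) and Corollary~\ref{cor_window} give
\[
\ex\big[\mathrm e^{\theta(\vm-m)}\mid\mathcal S\big]=\exp\big(m(\mathrm e^\theta-1-\theta)\big)\frac{\pi(m\mathrm e^\theta)}{\pi(m)}=\exp(t^2/2-t\Delta+o(1)).
\]
Continue the exploration for all $n$ steps, resolving conflicts arbitrarily.
It reveals $\vm'$ clauses, and the possible clauses that it inspects always have total mean $2^{1-k}m$.
Hence $\vm-\vm'$ has distribution $\Po((1-2^{1-k})m)$ and is independent of $\vm'$ and $\mathcal S$.
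Dividing moment generating functions, we see that given $\mathcal S$ the variable $(\vm'-2^{1-k}m)/\sqrt m$ is asymptotically normal with mean $-\Delta$ and variance $2^{1-k}$.
The local limit theorem for $\vm-\vm'$ now yields $\pr[\vm=m\mid\mathcal S]\sim\mathrm e^{-\Delta^2/2}/\sqrt{2\pi m}$.
By Bayes' formula, $\pr[\mathcal S\mid\vm=m]\sim\mathrm e^{-\Delta^2/2}\,\pr[\mathcal S]$.
\end{proof}

\section{Proof of Proposition~\ref{prop_weights}}\label{sec_weights}

\noindent
The function $K_1$ is strictly decreasing and vanishes at $z_0$.
So $X_1$ decreases up to $z_0$ and increases thereafter.
If $f(z)=1$, then $X_0(z)=X_1(z)$ and $K_1(z)=(k-2)/z-1/(2(1-z))$.
Since $z_*<z^\dagger$, it follows that $z_*<z_0$.
It also follows that $z^*\leq z_0$ iff $z^*\leq(2k-4)/(2k-3)$, that is, iff $d\leq\dexc$.

\begin{lemma}
For $d>\dexc$ the system~\eqref{eq_ab} has a unique solution.
\end{lemma}
\begin{proof}
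Let $a_0$ be the least $a\in[z_*,z_0]$ with $X_1(a)\leq X_1(z^*)$.
On $[z^*,1]$ the function $X_0$ decreases strictly from $X_1(z^*)$ to $0$.
The second equation of~\eqref{eq_ab} reads $X_0(b)=X_1(a)$.
Thus for $a\in[z_*,z_0]$ it has a solution $b=b(a)\geq z^*$ iff $a\geq a_0$, and $b(a)$ is increasing.
As $\mathrm e^{-\tau/2}\tau'=1/X_1$, we have
\begin{equation}\label{eq_S}
S(a):=\int_a^{b(a)}\Big(\frac{X_1(a)}{X_1(z)}-1\Big)\dd z=a+b(a)+\frac2{\tau'(a)}-2.
\end{equation}
So the first equation reads $S(a)=0$.
On $(a_0,z_0)$,
\[
S'(a)=X_1'(a)\int_a^{b}\frac{\mathrm dz}{X_1(z)}+(f(b)-1)b'(a)<0.
\]
Further, $S(z_0)<0$ because $z_0$ minimises $X_1$.
If $X_1(a_0)=X_1(z^*)$, then $b(a_0)=z^*$ and the integrand is positive, so $S(a_0)>0$.
Otherwise $a_0=z_*$ and $1/\tau'(a_0)=1-z_*$, whence $S(a_0)=b(a_0)-z_*>0$.
Thus $S$ has exactly one zero, and it lies in $(a_0,z_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_weights}]
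(i) Clearly $z_*=\Omega(1)$.
From $X_0(b)=X_1(a)\geq1/\tau'(1)$ we get $1-b=\Omega(1)$.
We have $(\log f)''\leq-1$ and $\max\log f=\Theta(\eps)$, and $z^\dagger-z_*$ and $z^*-z^\dagger$ are both $\Theta(\sqrt\eps)$.
Comparing the concave function $\log f$ with its two secants through $z^\dagger$ and $z_*$ or $z^*$ gives the bound on $|f-1|$.

(ii) and (iii).
The function $X$ is continuous, $\varphi=X/X_1$, and $K\geq0$ because $a\leq z_0$ and $f\leq1$ outside $[z_*,b]$.
Outside $(a,b]$ the remaining claims are immediate.
Suppose that $a<b$.
On $[a,b]$ the function $\varphi=X_1(a)/X_1$ starts at $1$, increases and then decreases.
Since $\vartheta(b)=S(a)=0$, it follows that $\vartheta\geq0$.
Integrating $\varphi$ from $z$ to $b$ gives
\[
2(1-z)\omega(z)=(1-z)+(1-b)-\vartheta(z)\leq2(1-z).
\]
So $\omega\leq1$.
Moreover, $\omega=X_0(b)/X_0\geq1-b$ on $[a,b]$.

(iv) On $[a,b]$ we have $(1-z)(\log\omega)'=1-f/2$ and $\int_a^b\varphi=b-a$.
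Also $\omega(a)=1/f(a)$ and $\omega(b)=1$.
Integration by parts yields
\begin{equation}\label{eq_exc}
\int_a^b(f-\varphi+\log\omega)=\frac12\int_a^bf-(1-a)\log f(a),
\end{equation}
and hence the formula for $I$.

To see that~\eqref{eq_exc} is non-negative, let $v=1-z-\vartheta$ and $w=(1-z)\omega/v=\varphi/(v\tau')$.
Here $v>0$, because $v'=-\varphi$ and $v(b)=1-b$.
Since $(1-z)\omega=X_1(a)\mathrm e^{-\tau/2}$,
\[
(v\log w)'=v\tau'/2-v\tau'(w\log w-w+1)\leq f/2.
\]
Integrating over $[a,b]$ gives $(1-a)\log f(a)\leq\frac12\int_a^bf$.
Therefore $I(d)\geq\int_{z_*}^a(f-1-\log f)$.
We also have $a-z_*=\Omega(\sqrt\eps)$.
This is clear for $d\leq\dexc$.
For $d>\dexc$ the function $z\mapsto z+b+2/\tau'(z)-2$ is Lipschitz on $[z_*,1]$, vanishes at $a$ and equals $b-z_*=\Omega(\sqrt\eps)$ at $z_*$.
So (i) implies that $I(d)=\Omega(\eps^{5/2})$.

Finally, $I_0(d)=\int_{z_*}^{z^*}(f-1-\log f)$ is analytic on $(\dmin,\infty)$ and equals $I(d)$ for $d\leq\dexc$.
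The unique maximiser of $t\mapsto f(1-t)+\log t$ on $(0,1]$ is $\min\{1,1/f\}$, and the maximum integrates to $I_0(d)$.
For $d>\dexc$ the function $\omega$ differs from this maximiser just to the right of $a$.
Hence $I(d)<I_0(d)$ for all $d>\dexc$, so $I$ is not analytic at $\dexc$.
\end{proof}

\section{Proof of Proposition~\ref{prop_super}}\label{sec_super}

\noindent
Let $\eps=d-\dmin$.
Pick $c_0>0$ such that $[z_*,b]\subset(c_0,1-c_0)$ and $f\leq1/4$ outside $[c_0,1-c_0]$.
For $s/n\in[c_0,1-c_0]$ we have $\varphi_s=(1+O(1/n))\varphi(s/n)$.
For these $s$ we also have $\kappa_s=K(s/n)/n+O(n^{-2})$, except that the error is $O(1/n)$ for $O(1)$ steps at the break points.
On the event $Q_n=0$ we have $\sum_s\xi_s\leq n$ and $Q_s\leq n$.
Hence $Z$ changes by a bounded factor only if we redefine
\[
\varphi_s=\varphi(s/n),\qquad\kappa_s=K(s/n)/n\qquad(c_0\leq s/n\leq1-c_0),
\]
and we do so from now on.
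For all other $s$ we have $\omega_s=1$, $\varphi_s\leq1/2$ and $0\leq\kappa_s\leq1/(n-s+1)$.
In particular, $T_s1\leq1$ for all $s$.

Let $Z(i,j)=(T_{i+1}\cdots T_j\one_{\{0\}})(0)$.
Then $Z(i,l)\geq Z(i,j)Z(j,l)$ for $i\leq j\leq l$.
Set $s_1=\lfloor z_*n\rfloor$, $s_2=\lfloor an\rfloor$ and $s_3=\lfloor bn\rfloor$.

\subsection{The stable stretches and the excursion}

\begin{lemma}\label{lem_stable}
We have $Z(0,s_1)Z(s_3,n)\geq\exp(-\tO(\eps^{-1/2}))$.
\end{lemma}
\begin{proof}
Consider $\ell=j-i\geq1$ consecutive steps with $\omega_s=1$ and $\varphi_s\leq1-\nu$, where $\nu\geq0$.
Start from $Q_i=0$.
The queue is increasing in the arrivals.
Comparison with the stationary queue with $\Po(1-\nu)$ arrivals, whose mean is $(1-\nu^2)/(2\nu)$, gives $\ex[Q_s]\leq1/\nu$.
From $\ex[Q_s^2]\leq\ex[Q_{s-1}^2]+2$ we get $\ex[Q_s]\leq\sqrt{2\ell}$.
Comparison with $\Po(1)$ arrivals and Fact~\ref{fact_hit} give $\pr[Q_j=0]\geq c\ell^{-3/2}$.
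Both $\one\{Q_j=0\}$ and $\exp(-\sum_s\kappa_sQ_{s-1})$ are decreasing functions of the independent variables $\xi_s$.
By Harris' inequality~\cite{Harris} they are positively correlated.
So Jensen's inequality yields
\begin{equation}\label{eq_block}
Z(i,j)\geq cn^{-3/2}\exp\Big(-\min\{1/\nu,\sqrt{2\ell}\}\sum_{i<s\leq j}\kappa_s\Big).
\end{equation}

We cut $(0,s_1]$ and $(s_3,n]$ into blocks and apply~\eqref{eq_block} to each.
The two blocks with $s/n\notin[c_0,1-c_0]$ cost $O(\log n)$ in the exponent.
For all other steps $\kappa_s=O(1/n)$.
For each $\nu=2^{-h}\geq n^{-1/3}$, those with $\nu\leq1-\varphi_s<2\nu$ form at most two blocks, of length $O(n\nu/\sqrt\eps)$ by Proposition~\ref{prop_weights}~(i).
Each such block costs $O(\eps^{-1/2}+\log n)$.
The remaining $O(n^{2/3}/\sqrt\eps)$ steps can be cut into $O(\eps^{-1/2})$ blocks of length at most $n^{2/3}$, each of which costs $O(\log n)$.
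\end{proof}

\begin{lemma}\label{lem_exc}
We have $Z(s_2,s_3)=\Omega(n^{-3/2})$.
\end{lemma}
\begin{proof}
Assume that $\ell=s_3-s_2\geq1$.
In these steps $\kappa_s=0$.
Hence $Z(s_2,s_3)$ is at least $\omega_{s_2+1}$ times the probability that the queue, started at $0$, first returns to $0$ after exactly $\ell$ steps.
This happens iff there are $\ell-1$ arrivals in total and at least $i$ arrivals in the first $i$ steps for every $i<\ell$.

Cut $[a,b]$ into $\ell$ equal parts and let $\bar\varphi_i$ be the average of $\varphi$ over the $i$-th part.
Then $\bar\varphi_i=(1+O(1/n))\varphi_{s_2+i}$, so we may use the arrival rates $\bar\varphi_i$ at the expense of a bounded factor.
By Proposition~\ref{prop_weights}~(iii) we have $\bar\varphi_1+\cdots+\bar\varphi_i\geq i$, with equality for $i=\ell$.
Thus the total number of arrivals is $\Po(\ell)$.
Given the total, the arrival times are independent and stochastically earlier than uniform ones.
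The probability in question is therefore at least what it is for $\Po(1)$ arrivals.
By Fact~\ref{fact_hit} this is $\pr[\Po(\ell)=\ell-1]/\ell=\Omega(n^{-3/2})$.
\end{proof}

\subsection{The critical stretch}
For $s_1<s\leq s_2$ the arrivals are $\Po(1)$.
We give some letters a new meaning.
Let $L=\log n$, let $Y$ be a sufficiently large fixed power of $L$, let $g=n^{-10}$ and set
\[
\gamma_s=\frac{\max\{K_1(s/n),Yn^{-1/5}\}}n\geq\kappa_s,\qquad\beta_s=(2\gamma_s)^{1/3}.
\]
Since $K_1'\leq-1$ and $K_1(a)\geq0$, the second term attains the maximum for at most $Yn^{4/5}+1$ steps.
Therefore,
\begin{equation}\label{eq_J}
\frac\fa2\sum_{s_1<s\leq s_2}\beta_s^2=J(d)n^{1/3}+\tO(1),
\end{equation}
and the steps just mentioned contribute $\tO(1)$ to this sum.

We use two choices of a shift $r_s$.
For the lower bound we take $r_s=0$ for all $s_1<s\leq s_2$.
For the upper bound we take $r_s=3/(1-\omega_s)$ on the interval
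\[
\mathcal I=\{s_1<s\leq s_2:\ f(s/n)-1\geq Yn^{-1/3},\ K_1(s/n)\geq Yn^{-1/5}\}.
\]
On $\mathcal I$ we have $\kappa_s=\gamma_s$ and $3\leq r_s\leq1/(L\beta_s)$.
In either case let
\[
x=x_s(q)=\beta_s(q+r_s)-\fa,\qquad h_s(q)=\Ai(x)\exp(-\beta_sx^2/12),\qquad\lambda_s=\fa\beta_s^2/2-\gamma_sr_s.
\]
Thus $\gamma_sq-\lambda_s=\beta_s^2x/2$.
We note that
\begin{equation}\label{eq_hsize}
0\leq h_s\leq1,\qquad h_s(q)\leq n^{-20}\ \text{ if }x\geq L,\qquad h_s(q)\geq1/n\ \text{ if }q+r_s\geq1\text{ and }x\leq2.
\end{equation}
For consecutive indices $s-1,s$ in the relevant range let
\[
e_s=L^{C_1}\big(1/n+|\log(\beta_s/\beta_{s-1})|+|\log(r_s/r_{s-1})|\big),
\]
where the last term is omitted if $r_s=0$ and $C_1$ is a large constant that does not depend on $Y$.
Then $e_s=o(1)$.
As $\beta_s$ is monotone and $r_s$ has at most two monotone pieces, $\sum_se_s=\tO(1)$.

\begin{lemma}\label{lem_crit}
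Suppose that $x_s(q)\leq2L$ and $q+r_s\geq1$.
Then $|\log(h_s(q)/h_{s-1}(q))|\leq e_s/2$.
If also $q\geq1$, then
\[
\Big|\log\frac{\mathrm e^{\lambda_s-\gamma_sq}\,\ex[h_s(q-1+\xi_s)]}{h_{s-1}(q)}\Big|\leq e_s.
\]
\end{lemma}
\begin{proof}
For $-\fa<x\leq3L$ we have $(x+\fa)A(x)=\tO(1)$.
So the derivatives of $\log h_s(q)$ with respect to $\log\beta_s$ and $\log r_s$ are $\tO(1)$.
This proves the first claim.

Write $\beta=\beta_s$.
The first three moments of $\xi_s-1$ are $0,1,1$.
Hence $\ex[h_s(q-1+\xi_s)]=h_s+h_s''/2+h_s'''/6$, up to an error $O(\sup_{q'\geq q-1}|h_s''''(q')|)$.
This error is $\tO(\beta^4)(|\Ai(x)|+|\Ai'(x)|)$, because $\Ai$ and $\Ai'$ decay rapidly and have no common zero.
Up to errors of the same size,
\[
\frac{h_s''}2=\frac{\beta^2}2\Big(x\Ai-\frac\beta3x\Ai'-\frac\beta6\Ai\Big)\mathrm e^{-\beta x^2/12},\qquad
\frac{h_s'''}6=\frac{\beta^3}6\big(\Ai+x\Ai'\big)\mathrm e^{-\beta x^2/12}.
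\]
The terms $x\Ai'$ cancel.
Since $x+\fa\geq\beta$, we have $|\Ai'(x)|=\tO(1/\beta)\Ai(x)$.
Consequently,
\[
\ex[h_s(q-1+\xi_s)]=h_s(q)\big(1+\beta^2x/2+\tO(\beta^3)\big)=h_s(q)\exp\big(\gamma_sq-\lambda_s+\tO(1/n)\big).
\]
None of the logarithmic factors depends on $Y$, so the second claim follows.
\end{proof}

\begin{lemma}\label{lem_upper}
We have $Z\leq\exp(-J(d)n^{1/3}+\tO(\eps^{-1/2}))$.
\end{lemma}
\begin{proof}
We use the shift $r_s=3/(1-\omega_s)$ and claim that for $s-1,s\in\mathcal I$,
\begin{equation}\label{eq_upper}
\mathrm e^{\lambda_s}T_s(h_s+g)\leq\mathrm e^{2e_s}(h_{s-1}+g).
\end{equation}
If $q\geq1$ and $x\leq2L$, then $\mathrm e^{\lambda_s}T_sh_s(q)\leq\mathrm e^{e_s}h_{s-1}(q)$ by Lemma~\ref{lem_crit}.
The same holds for $q=0$.
Indeed, $\log h_s$ is concave, and its slope at $q=0$ is $1/r_s+O(\beta_s^2r_s)\leq1.1/r_s$.
Hence
\[
T_sh_s(0)\leq(1-3/r_s)\exp(\mathrm e^{1.1/r_s}-1)h_s(0)\leq\mathrm e^{-1/r_s}h_s(0)\leq\mathrm e^{-\lambda_s}h_s(0).
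\]
If $x>2L$, then $T_sh_s(q)\leq n^{-10}g$ by~\eqref{eq_hsize}.
As for the constant $g$, we have $\mathrm e^{\lambda_s}T_sg\leq\mathrm e^{-\beta_s^2x/2}g$.
This is at most $g$ if $x\geq0$, and at most $n^{-8}h_{s-1}(q)$ if $x<0$.
Thus we obtain~\eqref{eq_upper}.

Since $T_s1\leq1$ for all $s$ and $1\leq n^{10}(h_s+g)$, iterating~\eqref{eq_upper} gives $Z\leq\exp(-\sum_{s\in\mathcal I}\lambda_s+\tO(1))$.
This is trivially true if $|\mathcal I|\leq1$.
By Proposition~\ref{prop_weights}~(i),
\[
\sum_{s\in\mathcal I}\gamma_sr_s=O\Big(\sum_{s\in\mathcal I}\frac1{n(f(s/n)-1)}\Big)=\tO(\eps^{-1/2}).
\]
Moreover, only $\tO(n^{2/3}/\sqrt\eps)$ steps in $(s_1,s_2]$ have $f(s/n)-1<Yn^{-1/3}$.
They contribute $\tO(\eps^{-1/2})$ to~\eqref{eq_J}.
So the assertion follows from~\eqref{eq_J}.
\end{proof}

\begin{lemma}\label{lem_lower}
We have $Z(s_1,s_2)\geq\exp(-J(d)n^{1/3}-\tO(1))$.
\end{lemma}
\begin{proof}
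We may assume that $s_2-s_1\geq2$.
Take $r_s=0$ and let $h_s^+=(h_s-g)^+$.
We claim that for $s_1+2\leq s\leq s_2$,
\begin{equation}\label{eq_lower}
\mathrm e^{\lambda_s}T_sh_s^+\geq\mathrm e^{-2e_s}h_{s-1}^+.
\end{equation}
We only need to consider $q$ with $h_{s-1}(q)>g$.
For these $q\geq1$ and $x\leq2L$.
Since $\kappa_s\leq\gamma_s$, Lemma~\ref{lem_crit} gives
\[
\mathrm e^{\lambda_s}T_sh_s^+(q)\geq\mathrm e^{-e_s}h_{s-1}(q)-\mathrm e^{-\beta_s^2x/2}g.
\]
If $x<1$, then $g\leq n^{-9}h_{s-1}(q)$ and~\eqref{eq_lower} follows.
If $x\geq1$, it suffices to check that $e_s\leq\beta_s^2/4$.
Now $e_s=O(L^{C_1}/(n^2\gamma_s))$ and $n^2\gamma_s^{5/3}\geq Y^{5/3}$.
So this is true once $Y\geq L^{C_1}$.

Let $\beta=\beta_{s_2}$ and $\ell=\min\{\lceil\beta^{-2}\rceil,s_2-s_1-1\}\leq n^{4/5}$.
We split the stretch into three phases.
The first step moves the queue from $0$ to $1$ with weight $\Omega(1)$.

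The second phase lasts until time $s_2-\ell$.
If it is empty, the queue is still at $q=1$.
Otherwise $\ell=\lceil\beta^{-2}\rceil$.
By~\eqref{eq_hsize} we have $h^+_{s_1+1}(1)\geq1/(2n)$ and $h^+_{s_2-\ell}\leq\one\{1\leq q\leq2L/\beta\}$.
So~\eqref{eq_lower} and~\eqref{eq_J} show that the paths ending in $[1,2L/\beta]$ have total weight at least $\exp(-J(d)n^{1/3}-\tO(1))$.

In the last phase we ask that the queue first hit $0$ after exactly $\ell$ steps.
By Fact~\ref{fact_hit} this has probability at least $\exp(-O(L^2))$ from each of the starting points $q$ just described.
By the maximal form of Bernstein's inequality, the walk exceeds $L^2/\beta$ within $\ell$ steps with probability at most $\exp(-cL^4)$, which is negligible by comparison.
In this phase $\kappa_s\leq\gamma_{s_2}+O(\ell/n^2)\leq\beta^3$.
Hence the remaining paths have $\sum_s\kappa_sQ_{s-1}\leq\ell\beta^2L^2=O(L^2)$.
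So the last phase contributes a factor of at least $\exp(-O(L^2))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_super}]
The upper bound is Lemma~\ref{lem_upper}.
Since $Z\geq Z(0,s_1)Z(s_1,s_2)Z(s_2,s_3)Z(s_3,n)$, the lower bound follows from Lemmas~\ref{lem_stable}, \ref{lem_exc} and~\ref{lem_lower}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ChaoFranco} M.-T.~Chao, J.~Franco: Probabilistic analysis of a generalization of the unit-clause literal selection heuristics for the $k$ satisfiability problem. Inform.\ Sci.\ {\bf 51} (1990) 289--314.
\bibitem{CCKKRS} A.~Chatterjee, A.~Coja-Oghlan, M.~Kang, L.~Krieg, M.~Rolvien, G.~B.~Sorkin: Belief Propagation guided decimation on random $k$-XORSAT. arXiv:2501.17657; extended abstract in Proc.\ ICALP 2025.
\bibitem{CoccoMonasson} S.~Cocco, R.~Monasson: Exponentially hard problems are sometimes polynomial, a large deviation analysis of search algorithms for the random satisfiability problem, and its application to stop-and-restart resolutions. arXiv:cond-mat/0203012 (2002).
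\bibitem{DarlingNorris} R.~W.~R.~Darling, J.~R.~Norris: Structure of large random hypergraphs. Ann.\ Appl.\ Probab.\ {\bf 15} (2005) 125--152.
\bibitem{DM1} C.~Deroulers, R.~Monasson: Critical behaviour of combinatorial search algorithms, and the unitary-propagation universality class. Europhys.\ Lett.\ {\bf 68} (2004); arXiv:cond-mat/0405319.
\bibitem{DM2} C.~Deroulers, R.~Monasson: Criticality and universality in the unit-propagation search rule. Eur.\ Phys.\ J.\ B {\bf 49} (2006); arXiv:cond-mat/0508125.
\bibitem{DuboisMandler} O.~Dubois, J.~Mandler: The 3-XORSAT threshold. Proc.\ 43rd FOCS (2002) 769--778.
\bibitem{EFW} A.~Elvey Price, W.~Fang, M.~Wallner: Compacted binary trees admit a stretched exponential. J.\ Combin.\ Theory Ser.\ A {\bf 177} (2021) 105306.
\bibitem{FriezeSuen} A.~Frieze, S.~Suen: Analysis of two simple heuristics on a random instance of $k$-SAT. J.\ Algorithms {\bf 20} (1996) 312--355.
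\bibitem{Harris} T.~E.~Harris: A lower bound for the critical probability in a certain percolation process. Proc.\ Cambridge Philos.\ Soc.\ {\bf 56} (1960) 13--20.
\bibitem{HK} R.~van der Hofstad, M.~Keane: An elementary proof of the hitting time theorem. Amer.\ Math.\ Monthly {\bf 115} (2008) 753--756.
\bibitem{MontanariZecchina} A.~Montanari, R.~Zecchina: Boosting search by rare events. arXiv:cond-mat/0112142 (2001).
\bibitem{DLMF} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, C.~W.~Clark (eds.): NIST Handbook of Mathematical Functions. Cambridge University Press (2010).
\bibitem{PittelSorkin} B.~Pittel, G.~B.~Sorkin: The satisfiability threshold for $k$-XORSAT. Combin.\ Probab.\ Comput.\ {\bf 25} (2016) 236--268.
\bibitem{RTS} F.~Ricci-Tersenghi, G.~Semerjian: On the cavity method for decimated random constraint satisfaction problems and the analysis of belief propagation guided decimation algorithms. J.\ Stat.\ Mech.\ (2009) P09001.
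\bibitem{Yung} K.~Yung: Limits of sequential local algorithms on the random $k$-XORSAT problem. Proc.\ ICALP 2024.
\end{thebibliography}
\end{document}
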